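# Bell tests with Einstein-Podolsky-Rosen correlated particle pairs behind fixed gratings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a two-particle Young experiment can reveal Bell nonlocality, and not only entanglement, by position measurements alone. With a Gaussian source, plain absorptive gratings and two detection distances, the Clauser-Horne-Shimony-Holt inequality is violated for every number of slits $N\ge2$, by values reaching 2.69. For fixed transparent gratings we derive a criterion valid for arbitrary states: $\Delta x_{\rm rel}\,\Delta p_{\rm cm}\le\hbar/30$ guarantees a violation without postselection, and the quantum maximum $2\sqrt2$ is approached as this product vanishes. We also examine noise tolerance and realizations with photons and atoms.

## I. Introduction

Two particles with Einstein-Podolsky-Rosen (EPR) correlations can form an interference pattern which neither of them shows alone. Gneiting and Hornberger [1], building on [2], proved that such a pattern certifies entanglement. In their scheme each particle passes a grating and is detected either right behind it or in the far field. The pair is entangled if a sum of two modular variances falls below a threshold. Later work added entropic and steering criteria [3] and criteria based on periodic coarse graining [4].

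All these tests rely on a quantum description of at least one detector. A violation of the Clauser-Horne-Shimony-Holt (CHSH) inequality $|S|\le2$ [5] certifies entanglement without this assumption, and it also excludes local hidden variables. For the motion of massive particles a violation, $S=2.52\pm0.17$, was reported only recently, using matter-wave interferometers [6].

Position measurements on a Gaussian state cannot violate a Bell inequality, because its Wigner function is positive [7]. Existing proposals avoid this obstacle in two ways. The first is to prepare a special state. Bell's own example gives a very small violation [8]. States reaching the quantum maximum $2\sqrt2$ are known [9–11], but they are intricate superpositions. Compact heralding circuits acting on squeezed light give $S\approx2.07$ [12], and larger values have been sought with multimode or iterated heralding [13]. The second way is to use non-Gaussian measurements, such as pseudospin or modular observables [14], phase masks and gates that change with the setting [15,16], or photon counting [17].

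In this article we show that one fixed grating on each side suffices. The setting only selects the distance at which the position is recorded. There are two main results.

1. *Absorptive gratings.* With the Gaussian source and the gratings of [1], $S>2$ for every $N\geq 3$, and $S\to2.690$ for many narrow slits [Eqs. (11), (15)]. For many slits the violation persists at least up to an open fraction of one third [Eq. (16)]. The very measurements of [1], near field and far field, reach 2.676, and they give a small violation even with double slits.
2. *Transparent gratings.* For an arbitrary two-particle state, $S$ can be brought arbitrarily close to, or above, $2\sqrt2\,[1-4(\Delta x_{\rm rel}\Delta p_{\rm cm}/h)^{1/2}]$, with no particle discarded [Eq. (22)].

Several ingredients are known. Periodically binned quadratures act as Pauli operators [4,18], and Talbot propagation acts as a gate on grating states [15,19]. Pauli measurements on an encoded Bell pair cannot violate the CHSH inequality [20], whereas a suitably rotated pair does [11]. Projecting a Gaussian state onto a grid can produce non-stabilizer states [21]. Our main observation is that the required rotation arises by itself in a Young experiment, from the leakage into neighboring slits which is treated as an imperfection in [1].

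Sect. II describes the state behind the gratings. Sect. III derives the Bell violations and examines their robustness. Sect. IV considers implementations, and Sect. V concludes.

## II. Slit correlations from Einstein-Podolsky-Rosen pairs

### A. The state behind the gratings

We consider the transverse motion of two particles of mass $m$, with $x_{\rm cm}=(x_1+x_2)/2$, $x_{\rm rel}=x_1-x_2$ and $p_{\rm cm}=p_1+p_2$. Unless units are displayed, we set $\hbar=m=d=1$, where $d$ is the slit separation. The Talbot time is

$$\tau=\frac{2md^2}{h}=\frac1\pi .$$

The source of [1] emits a Gaussian state with position widths $\sigma_{\rm cm}$ and $\sigma_{\rm rel}$. After a flight time $T$ it reaches the gratings as

$$\Psi_T\propto\exp\left(-\frac{x_{\rm cm}^2}{4\sigma_{\rm cm}^2+iT}-\Gamma x_{\rm rel}^2\right),\qquad \Gamma=\frac1{4\sigma_{\rm rel}^2+4iT}.\tag{1}$$

Each grating has $N$ slits of width $a<1$, centered at consecutive integers. We write $x_1=n+u_1$ and $x_2=n'+u_2$, with integers $n,n'$ and modular positions $u_i\in[-\frac12,\frac12)$.

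For uniform illumination, $\sigma_{\rm cm}\to\infty$, the transmitted wavefunction is given by the $N\times N$ matrix

$$c_{nn'}=g(n-n'+u_1-u_2),\qquad g(r)=e^{-\Gamma r^2},\tag{2}$$

with $|u_i|\le a/2$. At fixed $N$ the normalized state converges in this limit. Every strict Bell violation found below therefore persists for large finite $\sigma_{\rm cm}$. In the same way, results for $a\to0$ persist for small finite $a$.

### B. Locality of the ideal fringe pattern

The operating point of [1] has ${\rm Re}\,\Gamma\gg1$, so that the particles pass opposite slits. For narrow slits the state is then $\sum_n\phi(x_1-n)\phi(x_2-n)$, where $\phi$ is the wavefunction of one slit.

Detecting one particle in the near field leaves the other in a single slit, whose momentum distribution does not depend on $n$. Hence ${\rm prob}(x_1,p_2)$ and ${\rm prob}(p_1,x_2)$ factorize. The product ${\rm prob}(x_1,x_2)\,{\rm prob}(p_1,p_2)$ is then a joint distribution of all four variables which reproduces every measured marginal. These data have a local model, however large $N$ is.

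### C. Coherent leakage into neighboring slits

We choose instead $\Gamma=\ln(1/\epsilon)-i\pi/2$, that is

$$g(r)=\epsilon^{r^2}e^{i\pi r^2/2}.\tag{3}$$

A neighboring slit then has the amplitude $i\epsilon$ relative to the opposite one. Unless stated otherwise we take $\epsilon=1/4$. Solving (1) for the source parameters gives

$$\sigma_{\rm rel}\simeq0.281\,d,\qquad T\simeq0.281\,\tau.\tag{4}$$

The phase $i$ is thus supplied by the free flight from the source.

## III. Interferometric Bell test

### A. Modular observables

Each observer detects the particle either directly behind the grating (setting 0) or a time $\tau$ later (setting 1). In both cases the recorded position is converted into an outcome $\pm1$ by the square wave

$$s(y)={\rm sgn}\cos\pi y=\sum_{j\ \rm odd}s_je^{i\pi jy},\qquad s_j=\frac{2\sin(\pi j/2)}{\pi j}.\tag{5}$$

The observables are $\mathsf A_\alpha=s(\mathsf x_1+\alpha\tau\mathsf p_1)$ and $\mathsf B_\beta=s(\mathsf x_2+\beta\tau\mathsf p_2)$. With $E_{\alpha\beta}=\langle\mathsf A_\alpha\mathsf B_\beta\rangle$, local hidden variables require $|S|\le2$ for

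$$S=E_{00}-E_{01}-E_{10}-E_{11}.\tag{6}$$

Absorption at the gratings precedes the choice of settings. It is therefore part of the state preparation, and the bound applies to the transmitted pairs [22].

We will repeatedly use the displacement formula

$$\big(e^{i\lambda(\mathsf x+t\mathsf p)}\psi\big)(x)=e^{i\lambda x+i\lambda^2t/2}\,\psi(x+\lambda t).\tag{7}$$

For $\lambda=\pi j$ with odd $j$, and $t=\tau$, the shift is the integer $j$. The prefactor at $x=n+u$ is $i(-1)^ne^{i\pi ju}$. Both observables thus conserve $u$, and they act on the slit index as $Z$ and $iZW_u$, where

$$Z_{nl}=(-1)^n\delta_{nl},\qquad (W_u)_{nl}=s_{l-n}\,e^{i\pi(l-n)u},\tag{8}$$

and $s_j=0$ for even $j$. The matrix $W_u$ is Hermitian and anticommutes with $Z$. In the Fourier domain it multiplies by a shifted square wave, so its restriction to $N$ slits has norm at most one.

At fixed $u_1,u_2$, the unnormalized expectation value of $A\otimes B$ is ${\rm tr}(c^\dagger AcB^{\sf T})$. With $\tilde c=Zc^\dagger Z$ we obtain the exact expression

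$$E_{\alpha\beta}=i^{\alpha+\beta}\,\frac{\big[{\rm tr}\big(\tilde c\,W_{u_1}^\alpha\,c\,(W_{u_2}^{\sf T})^\beta\big)\big]_u}{\big[{\rm tr}\,c^\dagger c\big]_u}.\tag{9}$$

Here $[\,\cdot\,]_u$ is the uniform average over $|u_1|,|u_2|\le a/2$. For the state (2), exchange symmetry gives $E_{01}=E_{10}$.

### B. Finite number of slits

Let $a\to0$ and $W=W_0$. We first keep only opposite and neighboring slits, $c^{(0)}=1+i\epsilon J$, where $J_{nl}=\delta_{|n-l|,1}$. Since $J$ anticommutes with $Z$, we have $\tilde c^{(0)}=c^{(0)}$. For the same reason, any product of an odd number of factors $J$ and $W$ is traceless.

We use ${\rm tr}J^2=2(N-1)$ and ${\rm tr}(JW)=4(N-1)/\pi$. With $\mathcal N=N+2(N-1)\epsilon^2$, Eq. (9) becomes

$$\begin{aligned}\mathcal NE_{00}&=N-2(N-1)\epsilon^2,\\ \mathcal NE_{10}&=-8\epsilon(N-1)/\pi,\\ \mathcal NE_{11}&=-w_N+\epsilon^2\,{\rm tr}(JWJW),\end{aligned}\tag{10}$$

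where

$$w_N={\rm tr}\,W^2=\frac8{\pi^2}\sum_{\substack{0<j<N\\ j\ \rm odd}}\frac{N-j}{j^2}.$$

The Cauchy-Schwarz inequality and $\|W\|\le1$ give ${\rm tr}(JWJW)\le{\rm tr}J^2$.

Equation (10) shows the mechanism. The leakage creates correlations between unequal settings in first order of $\epsilon$. It weakens those between equal settings only in second order.

It remains to bound the omitted slit pairs. They are orthogonal to $c^{(0)}$, and their weight in the normalized state is at most $\zeta^2=2\sum_{k\ge2}\epsilon^{2k^2}$. The exact and the truncated state thus differ by at most $2\zeta$ in trace norm. The CHSH operator has norm at most $2\sqrt2$ [23], so $S$ changes by at most $4\sqrt2\,\zeta$. For $\epsilon=1/4$ this is less than $0.032$, and

$$S\ \ge\ \frac{N+(N-1)\left(\frac4\pi-\frac14\right)+w_N}{N+(N-1)/8}-0.032.\tag{11}$$

| $N$ | 3 | 4 | 5 | 10 | 20 |
|---|---|---|---|---|---|
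| Lower bound on $S$ | 2.01 | 2.16 | 2.24 | 2.42 | 2.52 |

To cover all $N$, insert $w_N\ge8(N-1)/\pi^2$. The fraction in (11) is then at least $(1+1.833\,y)/(1+y/8)$, where $y=1-1/N$. This increases with $y$ and exceeds $2.05$ at $y=2/3$. The CHSH inequality is therefore violated for every $N\ge3$.

### C. Finite slit width

We now keep $a$ finite and let $N\to\infty$. All matrices in (9) are Toeplitz matrices with bounded symbols. Let $F$ and $G$ be two infinite matrices of this kind, with $G_k$ the entry on the $k$th diagonal, and let $P$ project onto the $N$ slits. In Hilbert-Schmidt norm,

$$\|PFPGP-PFGP\|_2^2\le\|F\|^2\sum_k\min(|k|,N)\,|G_k|^2=o(N).$$

Each trace in (9), divided by $N$, thus converges boundedly to the diagonal element of the corresponding product of infinite matrices.

Put $v=u_1-u_2$ and $R_j=\sum_k(-1)^kg^*(k+v)\,g(k+j+v)$. With $\mathcal N=[\sum_k|g(k+v)|^2]_u$ we find

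$$\mathcal NE_{00}=[R_0]_u,\qquad \mathcal NE_{10}=i\Big[\sum_js_je^{i\pi ju_1}R_j\Big]_u,\qquad \mathcal NE_{11}=-\Big[\sum_{l\ \rm even}\omega_lR_l\Big]_u.\tag{12}$$

The $\omega_l$ are defined by $s(u_1+y)s(u_2-y)=\sum_l\omega_le^{i\pi ly}$. This function equals $-1$ on a fraction $|u_1+u_2|$ of each period and $+1$ elsewhere. Hence

$$|\omega_l-\delta_{l0}|\le2|u_1+u_2|.\tag{13}$$

To evaluate the $R_j$, note that (3) implies

$$g^*(r)g(r+j)=\epsilon^{j^2/2}\,\epsilon^{2(r+j/2)^2}\,e^{i\pi(jr+j^2/2)}.$$

Let $b=\ln(1/\epsilon)$ and $\kappa=e^{-\pi^2/8b}$. By Poisson summation, $\sum_k\epsilon^{2(k+y)^2}$ and $\sum_k(-1)^k\epsilon^{2(k+y)^2}$ equal $\sqrt{\pi/2b}$ times

$$\Theta_e(y)=\sum_{l\ \rm even}\kappa^{l^2}e^{i\pi ly}\qquad\text{and}\qquad\Theta_o(y)=\sum_{l\ \rm odd}\kappa^{l^2}e^{i\pi ly},$$

respectively. We drop the common prefactor. Then $\mathcal N=[\Theta_e(v)]_u$ and $R_0=\Theta_o(v)$. For even $l$ we have $|R_l|\le\epsilon^{l^2/2}\Theta_o(0)$, and for odd $j$ we have $R_j=ie^{i\pi jv}\epsilon^{j^2/2}\Theta_e(v+\frac12)$. It follows that

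$$\mathcal NE_{10}=-\big[\Theta_e(v+\tfrac12)\,q(2u_1-u_2)\big]_u,\qquad q(y)=\sum_js_j\epsilon^{j^2/2}e^{i\pi jy}.\tag{14}$$

For narrow slits, Eqs. (12)–(14) give

$$S_\infty=2\,\frac{\Theta_o(0)+\Theta_e(\frac12)\,q(0)}{\Theta_e(0)}.\tag{15}$$

At $\epsilon=1/4$ one has $\kappa=0.41069$, $\Theta_o(0)=0.82204$, $\Theta_e(0)=1.05690$, $\Theta_e(\frac12)=0.94311$ and $q(0)=0.63579$. Thus $S_\infty=2.690$, which is 95% of the quantum maximum.

For $a\le1/3$ the following estimates hold, the second by $\cos z\ge1-z^2/2$:

$$0.9431\le\Theta_e\le1.0569,\qquad \Theta_o(v)\ge0.8220-0.8274\,\frac{\pi^2v^2}{2},\qquad q(y)\ge\frac2\pi\cos\pi y-0.00083.$$

Moreover $\cos\pi(2u_1-u_2)\ge0$ and $\sum_{l\ \rm even}\epsilon^{l^2/2}<1.1251$. The required averages are

$$[v^2]_u=\frac{a^2}6,\qquad[(2u_1-u_2)^2]_u=\frac{5a^2}{12},\qquad[|u_1+u_2|]_u=\frac a3.$$

Inserting them in (12)–(14) yields

$$\begin{aligned}\mathcal NE_{00}&\ge0.8220-0.681a^2,\\ -\mathcal NE_{10}&\ge0.5995-1.235a^2,\\ -\mathcal NE_{11}&\ge0.8220-0.617a-0.681a^2.\end{aligned}$$

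With $\mathcal N\le1.0569$ we conclude that

$$S\ \ge\ 2.689-0.59\,\frac ad-3.63\,\frac{a^2}{d^2}\qquad(a\le d/3,\ N\to\infty).\tag{16}$$

The bound is $2.59$ at $a=d/10$, and it is still above $2.08$ at $a=d/3$.

### D. Detection in the near and far field

The Talbot plane can be replaced by the far field, so that only the measurements of [1] are used. Setting 1 is then $s(\mathsf p/\pi)$. It records whether the modular momentum lies within $h/4d$ of zero.

For $\mathsf C=e^{i\pi\mathsf x^2/2}$ one has $\mathsf C(\mathsf x+\tau\mathsf p)\mathsf C^\dagger=\mathsf p/\pi$, and $\mathsf C$ commutes with the gratings. Near-field and far-field measurements on $\Psi$ therefore have the same statistics as the previous measurements on $(\mathsf C^\dagger\otimes\mathsf C^\dagger)\Psi$.

Take narrow slits and odd $N$, with the gratings centered on the axis. In (1) choose

$$\sigma_{\rm cm}\to0,\qquad\sigma_{\rm rel}^2=\frac{\sqrt2}{3\pi},\qquad T=\frac\tau3.\tag{17}$$

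This source has anticorrelated positions, and $\Gamma=\pi/\sqrt8-i\pi/4$. Writing $k=n-n'$ and $K=n+n'$, the slit amplitudes are

$$e^{3i\pi K^2/4}\,e^{i\pi k^2/4}\,e^{-\pi k^2/\sqrt8}.$$

The operator $\mathsf C^\dagger\otimes\mathsf C^\dagger$ multiplies them by $e^{-i\pi(K^2+k^2)/4}$. The remaining phase is $i^{K^2}$, which equals $i^{k^2}$ because $K$ and $k$ have the same parity.

We thus recover (2) and (3) with $\epsilon=e^{-\pi/\sqrt8}\simeq0.329$. Here $\kappa=\epsilon$, and (15) gives $S_\infty=2.676$.

### E. Double slits

For $N=2$ we use Hardy's argument [24], again with near-field and far-field detection. Let the narrow slits be at $n,n'\in\{0,1\}$, and displace the source by $1/2$ in $x_{\rm rel}$, so that $c_{nn'}=g(n-n'-\frac12)$. For ${\rm Re}\,\Gamma\to\infty$ the state tends to

$$\frac{|00\rangle+|10\rangle+|11\rangle}{\sqrt3}.$$

Let $D_i$ be the event that the modular momentum of particle $i$ lies within $\mu h/2d$ of $\pm h/2d$. This is a window around the dark fringes of $|0\rangle+|1\rangle$, covering a fraction $\mu$ of each period. On the two slits the corresponding operator is $\mu-\nu\sigma_x$, with $\nu=\sin(\pi\mu)/\pi$.

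Local models obey the Clauser-Horne inequality [25]

$$H=P(D_1,D_2)-P(D_1,n'=0)-P(n=1,D_2)-P(n=0,n'=1)\le0.$$

The four probabilities are $(3\mu^2-4\mu\nu+2\nu^2)/3$, $2(\mu-\nu)/3$, $2(\mu-\nu)/3$ and $0$. Using $0\le\mu-\nu\le\pi^2\mu^3/6$,

$$3H=\mu^2+2(\mu-\nu)^2-4(\mu-\nu)\ \ge\ \mu^2-\tfrac23\pi^2\mu^3.\tag{18}$$

At $\mu=0.1$ this gives $H>0.0011$. After relabeling the outcomes, $S=2+4H>2.004$. The violation is small, but it shows that two slits on each side suffice.

### F. Bell criterion for transparent gratings

Absorptive gratings discard most pairs. This can be avoided by concentrating the wave in each period instead of blocking it. We replace each grating by an infinite array of lenses with focal time $f$. On side 1, adjacent lenses differ by a constant phase $\pi/4$, which is the grid-code $T$ gate [16,18] built into the mask. The two fixed masks are

$$\mathsf L\,e^{i\pi\mathsf Z/8}\quad\text{and}\quad\mathsf L,\qquad\text{where}\quad\mathsf L=e^{-i\mathsf u^2/2f},\quad\mathsf Z=s(\mathsf x).\tag{19}$$

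Settings 0 and 1 correspond to $\lambda=2\pi$ and $\lambda=\pi$. The particle is detected at time $t=f+1/\lambda$, that is, $\tau/2$ or $\tau$ after the foci. The outcome on side $i$ is ${\rm sgn}\cos(\lambda x-\vartheta_i)$, with a fixed offset $\vartheta_i$. The state incident on the masks is arbitrary, and it may be mixed or non-Gaussian.

We first determine the observables for short focal times. Let $\mathsf V_f=\mathsf L^\dagger e^{i\lambda(\mathsf x+t\mathsf p)}\mathsf L$ and $\eta=\lambda f$, so that $\lambda t=1+\eta$. For $u<\frac12-\eta$ the two lens factors contribute the phase

$$\frac{u^2-(u+\eta)^2}{2f}=-\lambda u-\frac{\lambda\eta}2.$$

This cancels the dependence on $u$ in the prefactor of (7):

$$(\mathsf V_f\psi)(n+u)=e^{i\lambda(n+1/2)}\,\psi(n+u+1+\eta).\tag{20}$$

On the remaining strips of width $\eta$, the two sides of (20) differ only by a phase. As $f\to0$ these strips shrink, and translations are strongly continuous. So $\mathsf V_f$ converges strongly to $-e^{i\mathsf p}$ for $\lambda=2\pi$, and to $i\mathsf Ze^{i\mathsf p}$ for $\lambda=\pi$.

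The limits are unitary, so the adjoints converge as well. The Hermitian parts of $e^{-i\vartheta}\mathsf V_f$ therefore tend to $-\cos(\mathsf p-\vartheta)$ and $i\mathsf Z\cos(\mathsf p-\vartheta)$. Both have the modulus $|\cos(\mathsf p-\vartheta)|$, and hence a trivial kernel.

Under strong convergence of bounded self-adjoint operators, the spectral projection on an interval converges strongly if its endpoints are not eigenvalues of the limit [26, Thm. VIII.24]. The two observables on side 2 thus tend to

$$-\mathsf X\quad\text{and}\quad\mathsf Y=i\mathsf Z\mathsf X,\qquad\text{where}\quad\mathsf X={\rm sgn}\cos(\mathsf p-\vartheta).$$

Since $\mathsf X$ and $\mathsf Z$ anticommute, the phase step on side 1 turns these into $(\mathsf Y-\mathsf X)/\sqrt2$ and $(\mathsf X+\mathsf Y)/\sqrt2$. Inserting them in (6) gives

$$\lim_{f\to0}S=\sqrt2\,\big\langle\mathsf X_1\mathsf X_2(1+\mathsf Z_1\mathsf Z_2)\big\rangle\ \ge\ \sqrt2\,\big(2\langle\mathsf X_1\mathsf X_2\rangle+\langle\mathsf Z_1\mathsf Z_2\rangle-1\big).\tag{21}$$

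The inequality holds because $\mathsf X_1\mathsf X_2$ and $\mathsf Z_1\mathsf Z_2$ commute, so that $(1-\mathsf X_1\mathsf X_2)(1-\mathsf Z_1\mathsf Z_2)\ge0$.

We now choose the offsets. Let $\delta_x$ and $\delta_p$ be the mean absolute deviations of $x_{\rm rel}$ and $p_{\rm cm}$ from their means, at the masks. For any reals $y,y'$ and a shift $z$ uniform in $[0,1)$, the signs $s(y-z)$ and $s(y'-z)$ differ with probability at most $|y-y'|$.

Apply this to $y=x_1$ and $y'=x_2+\langle x_{\rm rel}\rangle$, and average over the state. Some value of $z$ does at least as well as the average. So there is a transverse placement of the two masks with $\langle\mathsf Z_1\mathsf Z_2\rangle\ge1-2\delta_x$.

Apply it next to $y=p_1/\pi$ and $y'=(\langle p_{\rm cm}\rangle-p_2)/\pi$, recalling that $s$ is even. This gives offsets $\vartheta_1,\vartheta_2$ with $\langle\mathsf X_1\mathsf X_2\rangle\ge1-2\delta_p/\pi$. The two choices are independent, since $\mathsf X$ is invariant under translations.

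With units restored, the right side of (21) is then at least $2\sqrt2\,(1-\delta_x/d-4d\,\delta_p/h)$. The period $d=\sqrt{h\delta_x/4\delta_p}$ yields

$$\lim_{f\to0}S\ \ge\ 2\sqrt2\left(1-4\sqrt{\frac{\delta_x\delta_p}{h}}\right)\ \ge\ 2\sqrt2\left(1-4\sqrt{\frac{\Delta x_{\rm rel}\,\Delta p_{\rm cm}}{h}}\right),\tag{22}$$

where $\Delta$ denotes the standard deviation. The bound exceeds 2 if the product is below $(1-1/\sqrt2)^2h/16\simeq0.0337\,\hbar$. Consequently, every state with

$$\Delta x_{\rm rel}\,\Delta p_{\rm cm}\le\frac\hbar{30}\tag{23}$$

violates the CHSH inequality in this setup, for all sufficiently small $f$ and with every pair counted. The same product certifies entanglement below $\hbar$ [27] and the EPR paradox below $\hbar/2$ [28].

For the Gaussian state (1), let $\sigma_T$ be the relative width at the masks. Then $\delta_x\delta_p=\hbar\sigma_T/\pi\sigma_{\rm cm}$, and (22) becomes

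$$\lim_{f\to0}S\ \ge\ 2\sqrt2-\frac8\pi\sqrt{\frac{\sigma_T}{\sigma_{\rm cm}}}.\tag{24}$$

Width ratios of 10, 100 and 1000 guarantee $2.02$, $2.57$ and $2.74$. In the ideal EPR limit the value is $2\sqrt2$, which no quantum experiment can exceed [23].

### G. Robustness of the violation

The criterion (23) already covers extended and noisy sources. For absorptive gratings we take many narrow slits, $S=2.690$, and admix a fraction $w$ of another transmitted state.

#### 1. Admixture of a classically slit-correlated state

An incoherent mixture of opposite slit pairs has $E_{00}=1$. Its other correlations vanish, because $W$ has no diagonal elements. Thus $S=2.690(1-w)+w$, and the violation survives up to $w=40\%$. The criterion of [1] tolerates 79% of this noise at $N=2$, for the weaker conclusion of entanglement.

#### 2. Admixture of a separable state

The two observables on each side anticommute, so their expectation values lie in the unit disk. The coefficient matrix of (6) has norm $\sqrt2$. Every separable state therefore has $|S|\le\sqrt2$, as is known for orthogonal spin measurements [29]. It follows that the Bell violation tolerates 16% of an arbitrary separable admixture.

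The product of two multislit states considered in [1] has real amplitudes. This gives $\langle iZW\rangle=0$, and also $|\langle Z\rangle|\le1/N$. Its contribution to $S$ vanishes for large $N$, so the Bell violation survives up to $w=25\%$. With trusted detectors, $S>\sqrt2$ certifies entanglement up to $w=47\%$.

For comparison, this admixture gives the ideal state of [1] a variance $w(N^2-1)/6$ in the relative slit index. The threshold of the modular criterion is $0.156$. Its tolerance is thus at most about 31% at $N=2$ and 12% at $N=3$, and it vanishes for large $N$.

## IV. Experimental implementations

### A. Photon pairs

In the paraxial approximation the time $\tau$ corresponds to the distance $2d^2/\lambda_0$, where $\lambda_0$ is the wavelength. For $\lambda_0=810$ nm and $d=100\ \mu$m this is 24.7 mm. Equation (4) then calls for $\sigma_{\rm rel}\simeq28\ \mu$m, with the source or its image 6.9 mm in front of the gratings. Multislit experiments with down-converted pairs already use the required kind of optics [3]. The masks (19) are microlens arrays, one of them with an alternating phase offset.

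### B. Matter waves

For atom pairs from colliding condensates [30] or from dissociated molecules [1], the setting is the time between the grating and the position measurement. One has $\tau\simeq50$ ms for metastable helium with $d=50\ \mu$m, and $\tau\simeq3$ ms for $^6$Li with $d=10\ \mu$m. No beam splitter or adjustable phase is needed.

Our calculations assume efficient detectors with a resolution well below $d$, and a sharply defined flight time. Closing the locality loophole would also require fast choices of the setting, made after the gratings have been passed.

## V. Conclusions

The apparatus of the nonlocal Young test can refute local realism. For narrow slits, the perfectly slit-correlated state gives near-field and far-field data with a local model. A coherent leakage into neighboring slits, produced by free flight, raises the CHSH parameter to 2.69. Fixed transparent gratings remove the losses and approach the quantum maximum, under a condition that involves only the two EPR variances.

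We have not shown that 2.69 is the best value for absorptive gratings, nor that $1/30$ is the best constant in (23). The bound (22) is a statement about the limit $f\to0$. A quantitative rate of convergence would be needed to design lens arrays for a given source.
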